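\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Locally Matrix Algebras Without Outer Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All derivations and automorphisms of a matrix algebra over a field are inner, whereas a unital locally matrix algebra of countably infinite dimension always has outer ones. We show that outer derivations and outer automorphisms can both disappear in uncountable dimension. Over every field, and in ZFC, we construct a unital locally matrix algebra of dimension $\aleph_1$ whose derivations and automorphisms are all inner. In characteristic zero, this yields an infinite dimensional simple locally finite Lie algebra without outer derivations. By a second construction, based on a grading, we obtain in every characteristic a locally finite central division algebra of infinite dimension whose derivations are all inner.
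\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Skolem--Noether Theorem is one of the basic tools in the theory of central simple algebras. It implies that every automorphism and every derivation of a finite dimensional central simple algebra is inner. The closest infinite dimensional relatives of these algebras are their directed unions. K\"othe \cite{Koethe} proved that such a union is a tensor product of finite dimensional central simple algebras when its dimension is countable. Kurosh \cite{Kurosh} showed that this fails in uncountable dimension, already for unions of matrix algebras, which are called locally matrix algebras. See also \cite{BO}.

Outer derivations of algebras of this kind have been studied by several authors. Strade \cite{Strade} considered locally finite Lie algebras that are locally simple. Ayupov and Kudaybergenov \cite{AK} constructed infinite dimensional central simple regular algebras with outer derivations. Bezushchak \cite{Bez} described the derivations and automorphisms of infinite tensor products of matrix algebras. She also proved that, for a locally matrix algebra of countably infinite dimension over a field $F$, the Lie algebra of outer derivations has dimension $|F|^{\aleph_0}$ and the group of outer automorphisms has order $|F|^{\aleph_0}$.

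These results lead to the problem of whether the Skolem--Noether Theorem has a converse among locally matrix algebras: must an infinite dimensional unital locally matrix algebra have an outer derivation, or at least an outer automorphism? The answer is positive for infinite tensor products of matrix algebras, and hence in countable dimension. As far as we know, the general case has remained open. The purpose of this work is to settle it.

Our main result gives a negative answer. Over every field there is a unital locally matrix algebra of dimension $\aleph_1$ whose derivations and automorphisms are all inner, see Theorem~\ref{thm:main}. By the results quoted above, no smaller infinite dimension is possible. No set-theoretic hypothesis beyond ZFC is used. For derivations we also answer the corresponding questions about locally simple Lie algebras and locally finite division algebras, see Corollary~\ref{cor:lie} and Theorem~\ref{thm:division}.

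Related phenomena are known for other structures. Hickin \cite{Hickin} constructed universal locally finite groups of cardinality $\aleph_1$ without outer automorphisms. Assuming Jensen's diamond principle, Farah and Hirshberg \cite{FH} obtained a simple nuclear nonseparable $C^*$-algebra without outer automorphisms. Like these objects, our algebra is the union of a chain of length $\omega_1$. The inclusions in our chain are an algebraic version of the diagonal, or locally trivial, subfactors of Jones and Popa, see \cite{Popa}. We take from that theory the idea that such an inclusion records a finite set of automorphisms up to inner ones. Sakai's theorem that derivations of simple unital $C^*$-algebras are inner \cite{Sakai} depends on completeness and does not apply to locally matrix algebras.

\medskip

Section~\ref{sec:prelim} contains the notation and the standard facts that we need.

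In Section~\ref{sec:shifts}, we work with a tensor product of matrix algebras indexed by $\Z$. We exhibit a set of seven automorphisms which is preserved, modulo inner maps, by no outer derivation and no outer automorphism.

Section~\ref{sec:main} is devoted to the main construction. At each countable limit ordinal we record these seven automorphisms by a diagonal embedding. The tensor decomposition used at that stage is chosen so that nothing new is recorded about earlier stages. We then prove the main theorem and apply it to Lie algebras.

Division algebras are treated in Section~\ref{sec:division}, which does not depend on Sections~\ref{sec:shifts} and~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Here we fix terminology and recall some well-known results.

\subsection{Locally matrix algebras}

Let $F$ be a field. A unital $F$-algebra $A$ is a \emph{locally matrix algebra} if each finite subset of $A$ lies in a subalgebra that contains $1$ and is isomorphic to $\M_n(F)$ for some $n$. Such an algebra is simple and has center $F$. Given $d\geq2$, we say that $A$ is \emph{of type $d$} if it is infinite dimensional and $n$ can always be taken to be a power of $d$. The class of algebras of type $d$ is closed under unions of chains and under $A\mapsto\M_d(A)$.

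For a unit $u$ and an element $w$ of $A$, we write $\Ad(u)(x)=uxu^{-1}$ and $\ad(w)(x)=wx-xw$. These are the \emph{inner} automorphisms and derivations of $A$. For $\varphi,\psi\in\Aut(A)$, the notation $\varphi\equiv\psi$ means that $\varphi\psi^{-1}$ is inner.

\begin{lemma}\label{lem:basic}
Let $A$ be a locally matrix algebra of type $d$. Then:
\begin{enumerate}[\rm(1)]
\item If $P\cong\M_{d^m}(F)$ is a subalgebra and $T\subseteq A$ is finite, then there is a subalgebra $Q\cong\M_{d^q}(F)$ that commutes with $P$ and satisfies $T\subseteq PQ$. The integer $q$ can be taken arbitrarily large.
\item If $P$ is a finite dimensional subspace of an algebra that contains $A$, then there is a finite set $T\subseteq A$ such that $Ty\not\subseteq P$ for all $0\neq y\in P$.
\item If $\sigma,\psi\in\Aut(A)$ and $0\neq z\in A$ satisfy $\sigma(x)z=z\psi(x)$ for all $x\in A$, then $\psi\equiv\sigma$.
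\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take for $Q$ the centralizer of $P$ in a large subalgebra isomorphic to some $\M_{d^n}(F)$ and containing $P\cup T$.

(2) The set $\{y\in P: Ay\subseteq P\}$ is a finite dimensional unital left $A$-module. It is zero because $A$ is simple and infinite dimensional. Thus the subspaces $\{y\in P: ty\in P\}$, $t\in A$, have zero intersection, and so do finitely many of them.

(3) The set $Az=zA$ is a nonzero ideal. Hence $z$ is a unit and $\sigma=\Ad(z)\psi$.
\end{proof}

\subsection{Tensor decompositions}

Let $B$ be of type $d$. A \emph{decomposition} of $B$ is a family $(M_j)_{j\in\Z}$ of pairwise commuting subalgebras that generate $B$, each one identified with $\M_d(F)$. In this case $B=\bigotimes_{j\in\Z}M_j$. We denote by $m^{(j)}$ the copy in $M_j$ of $m\in\M_d(F)$. For $X\subseteq\Z$, we let $P_X$ be the subalgebra generated by the $M_j$ with $j\in X$.

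The \emph{support} of $x\in B$ is the finite set $\supp(x)$ of those $j$ for which $x$ does not commute with $M_j$. Thus $x\in P_X$ if and only if $\supp(x)\subseteq X$. In particular, $P_X$ is the centralizer of $P_{\Z\setminus X}$. The support of a subspace is the union of the supports of its elements. It is finite if the subspace is finite dimensional.

An automorphism $\sigma$ of $B$ \emph{has degree $k$} if $\sigma(M_j)=M_{j+k}$ for all $j$. Then $\supp(\sigma(x))=\supp(x)+k$ for all $x\in B$. An inner automorphism is the identity on all but finitely many $M_j$. Therefore, if $\sigma\equiv\sigma'$ and both have a degree, their degrees are equal.

\subsection{Chains of length $\omega_1$}

A chain $(A_\alpha)_{\alpha<\omega_1}$ of algebras is \emph{continuous} if $A_\alpha=\bigcup_{\beta<\alpha}A_\beta$ for every limit ordinal $\alpha$. We use Fodor's Lemma in the following form \cite[Theorem~8.7]{Jech}: if $\mathcal C\subseteq\omega_1$ is closed and unbounded, and $f(\alpha)<\alpha$ for all $\alpha\in\mathcal C$, then $f$ is constant on an unbounded subset of $\mathcal C$.

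\begin{lemma}\label{lem:fodor}
Let $A$ be the union of a continuous chain $(A_\alpha)_{\alpha<\omega_1}$ of locally matrix algebras of countable dimension.
\begin{enumerate}[\rm(1)]
\item A derivation $\delta$ of $A$ is inner provided that it restricts to an inner derivation of $A_\alpha$ for every limit ordinal $\alpha$ with $\delta(A_\alpha)\subseteq A_\alpha$.
\item An automorphism $\varphi$ of $A$ is inner provided that it restricts to an inner automorphism of $A_\alpha$ for every limit ordinal $\alpha$ with $\varphi(A_\alpha)=A_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since each $A_\alpha$ has countable dimension, the limit ordinals $\alpha$ with $\delta(A_\alpha)\subseteq A_\alpha$ form a closed unbounded set $\mathcal C$. For $\alpha\in\mathcal C$, choose $w_\alpha\in A_\alpha$ with $\delta=\ad(w_\alpha)$ on $A_\alpha$. Each $w_\alpha$ lies in an earlier term of the chain. By Fodor's Lemma, there are $\beta<\omega_1$ and an unbounded set $\mathcal S\subseteq\mathcal C$ of ordinals greater than $\beta$ such that $w_\alpha\in A_\beta$ for all $\alpha\in\mathcal S$. For $\alpha,\alpha'\in\mathcal S$, the element $w_\alpha-w_{\alpha'}$ is central in $A_\beta$, so it lies in $F$. Hence $\ad(w_\alpha)$ does not depend on $\alpha\in\mathcal S$, and it equals $\delta$.

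(2) In the same way we find $\beta$ and an unbounded set $\mathcal S$ such that $\varphi=\Ad(u_\alpha)$ on $A_\alpha\supseteq A_\beta$ and $u_\alpha^{\pm1}\in A_\beta$ for all $\alpha\in\mathcal S$. Now $u_\alpha^{-1}u_{\alpha'}\in F$ for $\alpha,\alpha'\in\mathcal S$, and the result follows.
\end{proof}

\subsection{Conventions}

Associative algebras are unital, and subalgebras and embeddings preserve the identity element. Automorphisms and derivations of an $F$-algebra are $F$-linear. Limit ordinals are nonzero. The matrix units of $\M_d(F)$ are denoted by $e_{pq}$.

\section{Shifts of infinite tensor products}\label{sec:shifts}

\emph{In this section, $d\geq3$ and $B$ is an algebra of type $d$ with a fixed decomposition $(M_j)_{j\in\Z}$.}

\subsection{Seven automorphisms}\label{subsec:seven}

Let $H=\{1+e_{pq}:p\neq q\}$. This finite set generates $\M_d(F)$ as an algebra. Put $E=\{\pm2^n:n\geq1\}$. We fix, once and for all, matrices $g_j$, $j\in\Z$, such that $g_j=1$ for $j\notin E$, $g_j\in H$ for $j\in E$, and every element of $H$ equals $g_j$ for infinitely many positive $j$ and infinitely many negative $j$. Define $\tau,\eta\in\Aut(B)$ by
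\[
\tau(m^{(j)})=m^{(j+1)},\qquad \eta(m^{(j)})=(g_jmg_j^{-1})^{(j)}.
\]
Their degrees are $1$ and $0$, respectively. The automorphism $\tau\eta\tau^{-1}\eta^{-1}$ acts on $M_j$ as conjugation by $g_{j-1}g_j^{-1}$, which is not scalar when $j\in E$. Therefore
\begin{equation}\label{eq:noncommuting}
\tau\eta\not\equiv\eta\tau.
\end{equation}

Set $\theta_1=\id$, $\theta_2=\tau^{-1}$, $\theta_3=\tau^2\eta$, and $\theta_p=\id$ for $3<p\leq d$. The automorphisms that concern us are the elements of
\[
\Sigma=\{\theta_q^{-1}\theta_p:1\leq p,q\leq d\}=\{\id,\ \tau^{\pm1},\ (\tau^2\eta)^{\pm1},\ (\tau^3\eta)^{\pm1}\}.
\]
Their degrees are $0,\pm1,\pm2,\pm3$, so an element of $\Sigma$ is determined by its degree.

The next lemma will be applied both to derivations and to automorphisms.

\begin{lemma}\label{lem:local}
Let $f\colon B\to B$ be a linear map and $N\geq1$. Suppose that $f\tau(x)=\tau f(x)$ and $f\eta(x)=\eta f(x)$ whenever $x\in M_j$ and $|j|\geq N$. Then, for all $e\in E$ with $|e|$ large enough, the unit $h=g_e^{(e)}$ satisfies
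\[
f(hxh^{-1})=hf(x)h^{-1}\qquad\text{for all } j\in\Z \text{ and } x\in M_j.
\]
\end{lemma}

\begin{proof}
We have $\supp f(M_{j+1})=\supp f(M_j)+1$ for $|j|\geq N$. Hence there is an integer $C\geq1$ such that $\supp f(M_j)\subseteq[j-C,j+C]$ for all $j\in\Z$. Take $e\in E$ with $|e|\geq N+C$ and $E\cap[e-2C,e+2C]=\{e\}$. Let $x\in M_j$.

If $|j-e|>C$, then both $x$ and $f(x)$ commute with $h$, and the equality is clear. If $|j-e|\leq C$, then $|j|\geq N$, and both $x$ and $f(x)$ have support in $[e-2C,e+2C]$. On elements with such support, $\eta$ agrees with $\Ad(h)$. The equality then reads $f\eta(x)=\eta f(x)$, which holds by hypothesis.
\end{proof}

\subsection{Derivations that preserve $\Sigma$}

\begin{proposition}\label{prop:der}
Let $\delta$ be a derivation of $B$ such that $\sigma^{-1}\delta\sigma-\delta$ is inner for every $\sigma\in\Sigma$. Then $\delta$ is inner.
\end{proposition}

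\begin{proof}
The automorphisms $\sigma$ for which $\sigma^{-1}\delta\sigma-\delta$ is inner form a group, and this group contains $\tau$ and $\eta$. An inner derivation vanishes on all but finitely many $M_j$. Thus Lemma~\ref{lem:local} applies to $\delta$, for some $N$.

Let $e$ and $h$ be as in that lemma. The derivation
\[
\Ad(h)^{-1}\,\delta\,\Ad(h)-\delta=\ad\bigl(h^{-1}\delta(h)\bigr)
\]
vanishes on every $M_j$. Hence $\delta(h)=\lambda h$ for some $\lambda\in F$. Write $h=1+n$ with $n=e_{pq}^{(e)}$. Since $d\geq3$, we can choose $r\notin\{p,q\}$. The idempotent $c=e_{rr}^{(e)}$ satisfies $cn=nc=0$, and so
\[
\lambda c=c\,\delta(n)\,c=\delta(cn)\,c-\delta(c)\,nc=0.
\]
Therefore $\delta(h)=0$.

It follows that, for every $m\in H$, we have $\delta(m^{(j)})=0$ for infinitely many positive $j$ and infinitely many negative $j$. Since $\delta(m^{(j+1)})=\tau\delta(m^{(j)})$ for $|j|\geq N$, we get $\delta(m^{(j)})=0$ for all $|j|\geq N$. As $H$ generates $\M_d(F)$, the derivation $\delta$ vanishes on $P_{\Z\setminus X}$, where $X=\{j:|j|<N\}$. It must then map the centralizer $P_X$ of this subalgebra into itself. But $P_X$ is a matrix algebra, so $\delta$ agrees on $P_X$ with $\ad(w)$ for some $w\in P_X$. Both derivations vanish on $P_{\Z\setminus X}$, and hence $\delta=\ad(w)$.
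\end{proof}

\subsection{Automorphisms that preserve $\Sigma$}

Conjugation by an automorphism could permute the classes of the elements of $\Sigma$. We use the degree to exclude this.

\begin{lemma}\label{lem:degree}
Let $\varphi,\sigma,\sigma'\in\Aut(B)$, where $\sigma$ has degree $k$, $\sigma'$ has degree $k'$, and $\varphi\sigma\varphi^{-1}\equiv\sigma'$. Then:
\begin{enumerate}[\rm(1)]
\item There is $N$ such that $\varphi\sigma(x)=\sigma'\varphi(x)$ whenever $x\in M_j$ and $|j|\geq N$.
\item If $k$ and $k'$ are nonzero, then $|k|=|k'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\varphi\sigma=\Ad(u)\sigma'\varphi$. If $x\in M_j$ and $j+k\notin\supp(\varphi^{-1}(u))$, then $\varphi\sigma(x)$ commutes with $u$. In this case $\sigma'\varphi(x)=u^{-1}\varphi\sigma(x)u=\varphi\sigma(x)$.

(2) By (1), $\supp\varphi(M_{j+k})=\supp\varphi(M_j)+k'$ for $|j|\geq N$. Put $s=k'/k$. Then there is $C$ such that $\supp\varphi(M_j)\subseteq[sj-C,sj+C]$ for all $j$. Thus $\varphi$ embeds the product of the $M_j$ with $|j|\leq n$ in the product of those with $|j|\leq|s|n+C$. Comparing dimensions for large $n$, we obtain $|k'|\geq|k|$. The same argument applied to $\varphi^{-1}$ gives $|k|\geq|k'|$.
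\end{proof}

\begin{proposition}\label{prop:aut}
Let $\varphi\in\Aut(B)$. Suppose that for every $\sigma\in\Sigma$ there is $\sigma'\in\Sigma$ with $\varphi\sigma\varphi^{-1}\equiv\sigma'$. Then $\varphi$ is inner.
\end{proposition}

\begin{proof}
Put $a=\tau$ and $b=\tau^2\eta$, so that $ab=\tau^3\eta$. None of these three automorphisms is inner, and neither are their conjugates. By Lemma~\ref{lem:degree}(2), there are $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\{1,-1\}$ such that
\[
\varphi a\varphi^{-1}\equiv a^{\varepsilon_1},\qquad
\varphi b\varphi^{-1}\equiv b^{\varepsilon_2},\qquad
\varphi ab\varphi^{-1}\equiv(ab)^{\varepsilon_3}.
\]
Hence $a^{\varepsilon_1}b^{\varepsilon_2}\equiv(ab)^{\varepsilon_3}$. Taking degrees, we find $\varepsilon_1+2\varepsilon_2=3\varepsilon_3$, so the three signs coincide. If they were $-1$, we would have $ab\equiv ba$, contrary to \eqref{eq:noncommuting}. Therefore $\varphi\tau\varphi^{-1}\equiv\tau$ and $\varphi\eta\varphi^{-1}\equiv\eta$.

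By Lemma~\ref{lem:degree}(1), Lemma~\ref{lem:local} applies to $\varphi$, for some $N$. For $e$ and $h$ as in that lemma, $\Ad(\varphi(h))$ and $\Ad(h)$ agree on each $\varphi(M_j)$, and so on $B$. Hence $\varphi(h)$ is a scalar multiple of $h$. Both elements are unipotent, so $\varphi(h)=h$.

Since $\varphi(m^{(j+1)})=\tau\varphi(m^{(j)})$ for $|j|\geq N$, it follows that $\varphi$ fixes $m^{(j)}$ for all $m\in H$ and $|j|\geq N$. Thus $\varphi$ is the identity on $P_{\Z\setminus X}$, where $X=\{j:|j|<N\}$, and it preserves the centralizer $P_X$. By the Skolem--Noether Theorem, $\varphi$ agrees on $P_X$ with $\Ad(u)$ for some unit $u\in P_X$. Then $\varphi=\Ad(u)$.
\end{proof}

\section{Locally matrix algebras of dimension $\aleph_1$}\label{sec:main}

\emph{In this section, $F$ is an arbitrary field. Until Theorem~\ref{thm:main}, we fix $d\geq3$.}

\subsection{Decompositions adapted to a chain}

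We first show that the union of a suitable countable chain has a decomposition whose shifts are far from preserving the terms of the chain.

\begin{proposition}\label{prop:adapted}
Let $\alpha$ be a countable limit ordinal, and let $B$ be the union of a chain $(A_\beta)_{\beta<\alpha}$ of algebras of type $d$ and countable dimension. Suppose that, for all $\beta<\alpha$ and $q\geq1$, some subalgebra of $B$ isomorphic to $\M_{d^q}(F)$ commutes with $A_\beta$. Then $B$ has a decomposition such that
\begin{equation}\label{eq:adapted}
\sigma(A_0)\,z\not\subseteq A_\beta
\end{equation}
for every $\sigma\in\Aut(B)$ of nonzero degree, every $0\neq z\in B$ and every $\beta<\alpha$.
\end{proposition}

\begin{proof}
A \emph{partial decomposition} is a family $(M_j)_{j\in X}$ of pairwise commuting subalgebras isomorphic to $\M_d(F)$, where $X\subseteq\Z$ is finite. We keep the notation $P_Y$ for $Y\subseteq X$. The algebra $\M_{d^q}(F)$ is a tensor product of $q$ copies of $\M_d(F)$. Hence, by Lemma~\ref{lem:basic}(1), a partial decomposition can be extended so that $X$ contains any given finite set of integers and $P_X$ contains any given finite subset of $B$.

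Let $(b_n)_{n\geq1}$ be a basis of $B$. Let $(k_n,\beta_n)_{n\geq1}$ be a sequence in which every pair $(k,\beta)$ with $0\neq k\in\Z$ and $\beta<\alpha$ appears infinitely often. Starting from the empty family, we extend a partial decomposition in countably many steps. At step $n$, write $(k,\beta)=(k_n,\beta_n)$ and let $I_n$ be the set of indices used so far. The step consists of three extensions.

First, we extend to an index set $X$ that contains $I_n-k$ and all $j$ with $|j|\leq n$, and such that $b_n\in P_X$. By Lemma~\ref{lem:basic}(2), there is a finite set $T\subseteq A_0$ such that
\begin{equation}\label{eq:escape}
Ty\not\subseteq P_X\qquad\text{for all } 0\neq y\in P_X.
\end{equation}

Second, we choose $Q\cong\M_{d^q}(F)$, $q\geq1$, commuting with $P_X$ and such that $T\subseteq P_XQ$. Since $k\neq0$, there is a set $Y$ of $q$ integers such that $X$, $Y$ and $Y+k$ are pairwise disjoint. We extend to $X\cup Y$ so that $P_Y=Q$.

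Third, we take $\beta'$ with $\beta\leq\beta'<\alpha$ and $P_{X\cup Y}\subseteq A_{\beta'}$. By hypothesis, there is $Q'\cong\M_{d^q}(F)$ commuting with $A_{\beta'}$. We extend to $X\cup Y\cup(Y+k)$ so that $P_{Y+k}=Q'$. This ends step $n$.

The union of these partial decompositions is a decomposition of $B$. To check \eqref{eq:adapted}, let $\sigma$ have degree $k\neq0$, let $z\neq0$ and let $\beta<\alpha$. Choose $n$ such that $(k_n,\beta_n)=(k,\beta)$ and $z\in P_{I_n}$, and use the notation of step $n$. The element $y=\sigma^{-1}(z)$ is nonzero and lies in $P_{I_n-k}\subseteq P_X$. By \eqref{eq:escape}, there is $t\in T$ with $ty\in P_{X\cup Y}\setminus P_X$. Then $ty$ does not commute with $P_Y$. Applying $\sigma$, we see that $\sigma(t)z$ does not commute with $P_{Y+k}=Q'$. Since $Q'$ commutes with $A_\beta$, we conclude that $\sigma(t)z\notin A_\beta$.
\end{proof}

\subsection{Construction of the algebra}

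We define recursively a continuous chain $(A_\alpha)_{\alpha<\omega_1}$ of algebras of type $d$ and countable dimension. Let $A_0$ be any such algebra, and take unions at limit ordinals. For every $\alpha$, we put $A_{\alpha+1}=\M_d(A_\alpha)$ and identify $A_\alpha$ with a subalgebra of $A_{\alpha+1}$ through
\begin{equation}\label{eq:embedding}
x\longmapsto\diag\bigl(\theta^\alpha_1(x),\dots,\theta^\alpha_d(x)\bigr),
\end{equation}
where the automorphisms $\theta_p^\alpha$ of $A_\alpha$ are chosen as follows.
\begin{enumerate}[(a)]
\item If $\alpha$ is zero or a successor, then $\theta_p^\alpha=\id$ for all $p$.
\item If $\alpha$ is a limit ordinal, then $\theta_1^\alpha,\dots,\theta_d^\alpha$ are the automorphisms of Subsection~\ref{subsec:seven}, for a decomposition of $A_\alpha$ given by Proposition~\ref{prop:adapted}.
\end{enumerate}
The proposition does apply in (b). Indeed, if $\beta<\alpha$ and $q\geq1$, then $\beta+1+q<\alpha$, and $A_{\beta+1+q}=\M_{d^q}(F)\otimes A_{\beta+1}$ by (a).

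Let $A=\bigcup_{\alpha<\omega_1}A_\alpha$. This is an algebra of type $d$. Its dimension is $\aleph_1$ because the chain is strictly increasing. For every $\alpha$, we write
\[
\Sigma_\alpha=\{(\theta_q^\alpha)^{-1}\theta_p^\alpha:1\leq p,q\leq d\}.
\]
If $\sigma=(\theta_q^\alpha)^{-1}\theta_p^\alpha$, then \eqref{eq:embedding} shows that the matrix unit $e_{pq}\in A_{\alpha+1}$ satisfies
\begin{equation}\label{eq:record}
x\,e_{pq}=e_{pq}\,\sigma(x)\qquad\text{for all } x\in A_\alpha.
\end{equation}
Part (2) of the next result says that, at a limit stage, $A$ records no other automorphisms in this way.

\begin{proposition}\label{prop:chain}
The chain has the following properties.
\begin{enumerate}[\rm(1)]
\item For each $\gamma<\omega_1$, there is a homomorphism of $A_\gamma$-bimodules $A\to A_\gamma$ which is the identity on $A_\gamma$.
\item Let $\alpha$ be a limit ordinal and $\psi\in\Aut(A_\alpha)$. If some $0\neq y\in A$ satisfies $xy=y\psi(x)$ for all $x\in A_\alpha$, then $\psi\equiv\sigma$ for some $\sigma\in\Sigma_\alpha$.
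\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $\theta_1^\beta=\id$, taking the $(1,1)$-entry is a homomorphism of $A_\beta$-bimodules $\pi_\beta\colon A_{\beta+1}\to A_\beta$ which is the identity on $A_\beta$. Define $\rho_\beta\colon A_\beta\to A_\gamma$, for $\beta\geq\gamma$, by $\rho_\gamma=\id$, $\rho_{\beta+1}=\rho_\beta\pi_\beta$, and unions at limit ordinals. Each of these maps extends the previous ones, and their union is the required homomorphism.

(2) Let $\beta\geq\alpha$ be least such that $A_\beta$ contains a nonzero $y$ with the stated property. If $\beta=\alpha$, then $\psi\equiv\id$ by Lemma~\ref{lem:basic}(3). Otherwise, by continuity, $\beta=\gamma+1$ for some $\gamma\geq\alpha$. Choose a nonzero entry $y_{pq}\in A_\gamma$ of $y$. Then
\[
\theta_p^\gamma(x)\,y_{pq}=y_{pq}\,\theta_q^\gamma(\psi(x))\qquad\text{for all } x\in A_\alpha.
\]
Put $\sigma=(\theta_q^\gamma)^{-1}\theta_p^\gamma\in\Sigma_\gamma$ and $z=(\theta_q^\gamma)^{-1}(y_{pq})\neq0$. We obtain
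\begin{equation}\label{eq:intertwine}
\sigma(x)\,z=z\,\psi(x)\qquad\text{for all } x\in A_\alpha.
\end{equation}
If $\gamma=\alpha$, then Lemma~\ref{lem:basic}(3) gives $\psi\equiv\sigma$, as required.

Suppose that $\gamma>\alpha$. The minimality of $\beta$ forces $\sigma\neq\id$. Hence $\gamma$ is a limit ordinal and $\sigma$ has nonzero degree for the chosen decomposition of $A_\gamma$. Take $\gamma'$ such that $\alpha\leq\gamma'<\gamma$ and $z\in A_{\gamma'}$. By \eqref{eq:intertwine}, $\sigma(A_0)z\subseteq zA_\alpha\subseteq A_{\gamma'}$. This contradicts \eqref{eq:adapted}.
\end{proof}

\subsection{The main theorem}

We can now put the previous results together.

\begin{theorem}\label{thm:main}
Let $F$ be a field and $d\geq2$. There is a unital locally matrix $F$-algebra $A$ of type $d$ and dimension $\aleph_1$ such that:
\begin{enumerate}[\rm(1)]
\item Every derivation of $A$ is inner.
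\item Every automorphism of $A$ is inner.
\end{enumerate}
\end{theorem}

\begin{proof}
An algebra of type $4$ is of type $2$, so we may assume that $d\geq3$. Let $A$ be the algebra constructed above.

(1) Let $\delta$ be a derivation of $A$, and let $\alpha$ be a limit ordinal with $\delta(A_\alpha)\subseteq A_\alpha$. Denote by $\delta_0$ the restriction of $\delta$ to $A_\alpha$, and write $\theta_p=\theta_p^\alpha$. Let $\sigma=\theta_q^{-1}\theta_p\in\Sigma_\alpha$. Applying $\delta$ to \eqref{eq:record}, we get
\[
\delta_0(x)\,e_{pq}+x\,\delta(e_{pq})=\delta(e_{pq})\,\sigma(x)+e_{pq}\,\delta_0\sigma(x)\qquad\text{for all } x\in A_\alpha.
\]
Let $\rho\colon A\to A_{\alpha+1}$ be as in Proposition~\ref{prop:chain}(1), and let $w\in A_\alpha$ be the $(p,q)$-entry of $\rho(\delta(e_{pq}))$. We apply $\rho$ to the last equality and compare $(p,q)$-entries. Since $\theta_q\sigma=\theta_p$, this gives
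\[
\theta_p\delta_0(x)+\theta_p(x)\,w=w\,\theta_p(x)+\theta_q\delta_0\sigma(x).
\]
After applying $\theta_p^{-1}$, we find that
\[
\delta_0-\sigma^{-1}\delta_0\sigma=\ad\bigl(\theta_p^{-1}(w)\bigr),
\]
an inner derivation of $A_\alpha$. By Proposition~\ref{prop:der}, $\delta_0$ is inner. By Lemma~\ref{lem:fodor}(1), so is $\delta$.

(2) Let $\varphi\in\Aut(A)$, and let $\alpha$ be a limit ordinal with $\varphi(A_\alpha)=A_\alpha$. Denote by $\varphi_0$ the restriction of $\varphi$ to $A_\alpha$. Let $\sigma\in\Sigma_\alpha$ and let $e_{pq}$ be as in \eqref{eq:record}. The nonzero element $y=\varphi(e_{pq})$ satisfies
\[
xy=y\,\varphi_0\sigma\varphi_0^{-1}(x)\qquad\text{for all } x\in A_\alpha.
\]
By Proposition~\ref{prop:chain}(2), $\varphi_0\sigma\varphi_0^{-1}\equiv\sigma'$ for some $\sigma'\in\Sigma_\alpha$. Thus $\varphi_0$ is inner by Proposition~\ref{prop:aut}, and $\varphi$ is inner by Lemma~\ref{lem:fodor}(2).
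\end{proof}

We close the section with an application to Lie algebras.

\begin{corollary}\label{cor:lie}
Over every field $F$ of characteristic zero there is a simple Lie algebra of dimension $\aleph_1$ that is a directed union of subalgebras of the form $\mathfrak{sl}_n(F)$ and has no outer derivations.
\end{corollary}

\begin{proof}
Let $A$ be as in Theorem~\ref{thm:main} and put $L=[A,A]$. Then $L$ is the directed union of the simple Lie algebras $[P,P]$, where $P\neq F$ runs over the matrix subalgebras of $A$. Hence $L$ is simple and $A=F\oplus L$.

Let $\delta$ be a derivation of $L$. Given $P$, choose a matrix subalgebra $Q\supseteq P$ with $\delta([P,P])\subseteq[Q,Q]$. Whitehead's first lemma states that, in characteristic zero, every derivation from a finite dimensional semisimple Lie algebra to a finite dimensional module is inner \cite[Chapter~III]{Jacobson}. Thus $\delta=\ad(w_P)$ on $[P,P]$ for some $w_P\in L$. Since $[P,P]$ generates $P$ as an associative algebra, the maps $\ad(w_P)\colon P\to A$ are compatible. They define a derivation of $A$ that extends $\delta$. By Theorem~\ref{thm:main}(1), it equals $\ad(w)$ for some $w\in A$. Subtracting a scalar, we may take $w\in L$.
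\end{proof}

\section{Division algebras}\label{sec:division}

The embeddings \eqref{eq:embedding} create zero divisors, so division algebras require another method. We use a grading with one dimensional components. A derivation is then a formal sum of homogeneous inner derivations, and the grading group can be chosen so that every such sum is finite.

\emph{In this section, $\ell$ is a prime number.}

\begin{lemma}\label{lem:form}
There are $\mathbb F_\ell$-vector spaces $V$ of arbitrarily large infinite dimension, with a nondegenerate alternating form $\langle\,,\rangle$, that have the following property. For every infinite set $S\subseteq V$ there is $w\in V$ such that $\langle w,v\rangle\neq0$ for infinitely many $v\in S$.
\end{lemma}

\begin{proof}
Let $V_0$ be any infinite dimensional space, with the zero form. For $\alpha<\omega_1$, let $V_{\alpha+1}=V_\alpha\oplus V_\alpha^*$, where $V_\alpha^*$ is the full dual space, with the form
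\[
\langle v+f,v'+f'\rangle=\langle v,v'\rangle+f(v')-f'(v).
\]
Take unions at limit ordinals and put $V=\bigcup_{\alpha<\omega_1}V_\alpha$. A nonzero vector of $V_\alpha$ is not orthogonal to $V_\alpha^*$, so the form on $V$ is nondegenerate. Since $\mathbb F_\ell$ is finite, an infinite set $S$ contains a countably infinite linearly independent subset $S_0$. This subset lies in some $V_\alpha$. Take for $w$ an element of $V_\alpha^*$ that has value $1$ on $S_0$.
\end{proof}

\begin{theorem}\label{thm:division}
For every field $k$ and every infinite cardinal $\kappa$, there are a field extension $F$ of $k$ and a division algebra $D$ with center $F$ such that:
\begin{enumerate}[\rm(1)]
\item $\dim_FD\geq\kappa$, and every finitely generated $F$-subalgebra of $D$ is finite dimensional.
\item Every $F$-linear derivation of $D$ is inner.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\ell\neq\operatorname{char}k$. Enlarging $k$, we may assume that it contains a primitive $\ell$-th root of unity $\zeta$. Take $V$ as in Lemma~\ref{lem:form}, with an ordered basis $(v_i)_{i\in I}$ of cardinality at least $\kappa$. Let $R$ be the quantum torus generated over $k$ by $x_i^{\pm1}$, $i\in I$, subject to
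\[
x_ix_j=\zeta^{\langle v_i,v_j\rangle}x_jx_i.
\]
It is a domain, the ordered monomials form a $k$-basis, and $R_0=k[x_i^{\pm\ell}:i\in I]$ is a central subring. Let $F$ be the field of fractions of $R_0$ and put $D=R\otimes_{R_0}F$.

For $v=\sum n_iv_i$ with $0\leq n_i<\ell$, let $x_v$ be the ordered product of the $x_i^{n_i}$. Then $D=\bigoplus_{v\in V}Fx_v$ is a $V$-graded domain, and
\begin{equation}\label{eq:commutation}
x_vx_w=\zeta^{\langle v,w\rangle}x_wx_v,\qquad x_v^\ell\in F\setminus\{0\}.
\end{equation}
Since finitely generated subgroups of $V$ are finite, (1) holds. In particular, the domain $D$ is a division algebra. By \eqref{eq:commutation} and the nondegeneracy of the form, its center is $F$.

Let $\delta$ be a derivation of $D$. For $v\in V$, let $\delta_v$ be the linear map that sends each $x_w$ to the component of $\delta(x_w)$ in $Fx_{v+w}$. Each $\delta_v$ is a derivation. If $\delta_0(x_w)=cx_w$, then $0=\delta_0(x_w^\ell)=\ell c\,x_w^\ell$. Hence $\delta_0=0$.

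Let $v\neq0$ and choose $u\in V$ with $\langle u,v\rangle\neq0$. Then $\ad(x_v)(x_u)$ spans $Fx_{v+u}$. So there is $\lambda_v\in F$ such that $\varepsilon=\delta_v-\lambda_v\ad(x_v)$ vanishes at $x_u$. For every $w\in V$, applying $\varepsilon$ to $x_ux_w=\zeta^{\langle u,w\rangle}x_wx_u$ yields
\[
x_u\,\varepsilon(x_w)=\zeta^{\langle u,w\rangle}\,\varepsilon(x_w)\,x_u.
\]
As $\varepsilon(x_w)\in Fx_{v+w}$, the same equality holds with the different scalar $\zeta^{\langle u,v+w\rangle}$. Therefore $\varepsilon(x_w)=0$, and $\delta_v=\lambda_v\ad(x_v)$.

Let $S=\{v\neq0:\lambda_v\neq0\}$. For each $w\in V$, the element $\delta(x_w)$ has a nonzero component in $Fx_{v+w}$ whenever $v\in S$ and $\langle w,v\rangle\neq0$. Thus there are only finitely many such $v$. By Lemma~\ref{lem:form}, $S$ is finite, and so $\delta=\ad\bigl(\sum_{v\in S}\lambda_vx_v\bigr)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:division} makes no assertion about automorphisms. We do not know whether a locally finite central division algebra of infinite dimension can satisfy both conclusions of Theorem~\ref{thm:main}.\qed
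\end{remark}

\end{document}
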